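# Exact ground states of the three-dimensional random-field Potts model in polynomial time at weak disorder

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ground states of the random-field Potts model are *NP* hard to compute. The method in current use repeats an approximate graph-cut minimization and extrapolates in the number of runs. We prove that on the cubic lattice with weak Gaussian disorder the problem can be solved exactly in polynomial average time. Our algorithm is deterministic and returns a true ground state for every sample. For $N$ spins and disorder strength $\Delta$ below a size-independent threshold, it needs $O(N^{1+C\Delta^2})$ operations on average. The proof rests on a counting result: the exponentially many in $r^2$ boundary conditions of a cube of side $r$ produce only $e^{O(r)}$ ground-state patterns in its central part. We also prove that repeated graph cuts need exponentially many runs at every disorder strength.

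## I. Introduction

Quenched disorder gives magnets a rugged energy landscape, which makes them hard to equilibrate in simulations. For random-field systems much of the large-scale physics is already visible at zero temperature, so that ground-state calculations have become a principal tool. With Ising spins they reduce to a maximum-flow problem [1]. For the random-field Potts model (RFPM) with $q\ge3$ states the optimization problem is *NP* hard [2], and a transfer-matrix calculation on a cubic lattice of $N$ spins takes time $\exp[O(N^{2/3})]$.

Numerical work on the RFPM therefore uses the approximate graph-cut method known as $\alpha$-expansion [2,3]. Kumar and Weigel [4] repeat it from $n$ initial states and extrapolate to $n\to\infty$ with a fitted law whose leading term is $n^{-b}$, $b\approx0.02$. They validate the fit on the small fraction of samples (below one percent at $N=16^3$) for which tree-reweighted message passing (TRW-S) [5] certifies the optimum. This scheme underlies the subsequent studies of the critical behavior for $q=3$ and $q=4$ [6,7].

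Rigorous guarantees are known in other settings. Graph cuts and linear programming are exact on instances that are stable under large perturbations of the couplings [8]. Decompositions into blocks approximate the energy [9], and decay of correlations yields near-optimal solutions when random local terms dominate [10]. For the Ising case there are efficient counting and sampling algorithms in strong fields or under spatial mixing [11,12]. To our knowledge, none of these results gives exact RFPM ground states in the ordered phase, where boundary conditions are felt at all distances.

Here we give such an algorithm, with nearly linear average running time at weak disorder. The mechanism can be described by an Imry–Ma estimate [13]. In three dimensions a droplet of diameter $r$ has probability about $e^{-cr/\Delta^2}$, so the largest droplets have $r\sim\Delta^2\log N$. A domain wall of this size meets a typical surface in a curve of length $O(r)$, which leaves only $e^{O(r)}$ possibilities to examine. Most of the paper turns this picture into a proof.

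Several ingredients come from earlier work. Exchanging the clusters on which two candidates differ is the basis of the heuristics of Refs. [14,15], and discarding dominated partial states is known as dead-end elimination [16]. Our probabilistic input is the Peierls argument of Ding and Zhuang [17], which builds on Fisher, Fröhlich and Spencer [18]. The hierarchy of bad blocks follows the spirit of Bricmont and Kupiainen [19]. The density iteration is modeled on the regularity theory of minimal surfaces, which was applied to planar random-field interfaces in Ref. [20].

The paper proceeds as follows. Section II defines the model and the algorithm and shows that the output is always exact. Section III establishes the limits of the existing methods and then bounds the running time. Section IV discusses the scope of the results.

## II. Model and methodology

### A. The random-field Potts model on blocks

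We take the Hamiltonian of Ref. [4] with $J=1$, shifted by a constant:

$$
H(\sigma)=\sum_{\langle xy\rangle}\mathbf 1[\sigma_x\ne\sigma_y]-\sum_x h_x^{\sigma_x}. \tag{1}
$$

The spins take colors in $\mathbb Z_q$, and the $h_x^\alpha$ are independent centered Gaussians with standard deviation $\Delta$. The lattice $\mathbb T$ is simple cubic and periodic, with $N=L^3$ sites and $L\ge16$ a power of two. Running times count arithmetic operations and comparisons on real numbers.

A configuration is *optimal in* $U$ if no change inside $U$ lowers $H$. Almost surely, distinct configurations of a region with the same boundary values have distinct energies. We use this only in the probabilistic analysis.

For $r=1,2,4,\dots,L/16$ we tile $\mathbb T$ by nested cubes of side $r$, called *blocks*. A block of side $r\ge2$ has eight children. Two blocks of equal side are *neighbors* if they share a face, an edge or a corner. We write $B^{+j}$ for the set of sites within $\ell^\infty$ distance $j$ of $B$. For odd $k$, $kB$ is the concentric cube of side $kr$. The local energy

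$$
H_B(\sigma)=\sum_{x\in B}\Big(\sum_{i=1}^3\mathbf 1[\sigma_x\ne\sigma_{x+e_i}]-h_x^{\sigma_x}\Big)
$$

is additive over blocks and depends only on the spins in $B^{+1}$.

Let $V_U^\alpha(\sigma)$ be the number of sites of $U$ with $\sigma_x\neq\alpha$. We say that $\sigma$ is *$\alpha$-dense at* $B$ if

$$
V^\alpha_{3B}(\sigma)\le\eta r^3,
$$

and *dense* if this holds for some $\alpha$. We take $\eta<1/512$. Then $\sigma$ cannot be dense in different colors at equal or neighboring blocks, and for $r\le8$ it is $\alpha$-dense only if $\sigma\equiv\alpha$ on $3B$.

The constants are fixed in the order

$$
\kappa,\quad\eta,\quad\gamma=\tfrac12\kappa\eta^{2/3},\quad\delta,\quad a=13^3\delta,\quad\Delta_0 .
$$

Here $\kappa$ comes from Lemma 3, and each of $\eta,\delta,\Delta_0$ is sufficiently small given the earlier ones. All of them depend only on $q$. So do the positive constants $c$ and $C$, whose values may change from line to line.

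### B. Lists of patches

Given a block $B$ and configurations $\sigma,\tau$, a *transplant of range $j$* from $\tau$ replaces $\sigma$ by $\tau$ on one connected component of $\{x\in B^{+j}:\sigma_x\ne\tau_x\}$. For each block we construct a list $\mathcal L(B)$ of *patches*, that is, configurations on $5B$.

For $r=1$, the list contains all patches that are optimal in $3B$. For $r\ge2$ there are three steps.

1. Form the set $\mathcal C(B)$ of configurations on $9B$ whose restriction to $5Q$ lies in $\mathcal L(Q)$ for each of the $14^3$ blocks $Q\subset7B$ of side $r/2$.
2. Call $\sigma\in\mathcal C(B)$ a *survivor* if no transplant of range at most $3r$ from a member of $\mathcal C(B)$ strictly lowers its energy.
3. Let $\mathcal L(B)$ be the set of restrictions of survivors to $5B$.

This takes at most $Cr^C\prod_Q|\mathcal L(Q)|^2$ operations.

**Lemma 1.** *If $\sigma$ is optimal in $13B$, then $\sigma|_{5B}\in\mathcal L(B)$, and for $r\ge2$ also $\sigma|_{9B}\in\mathcal C(B)$.*

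*Proof.* The case $r=1$ is immediate. For $r\ge2$ we have $13Q\subset13B$ for each $Q$ in step 1, so $\sigma|_{9B}\in\mathcal C(B)$ by induction. No transplant can improve $\sigma$, so it survives. ∎

### C. Ground-state certificate

At scale $r$ we assemble $q$ candidates $\sigma^0,\dots,\sigma^{q-1}$. On each block $B$ of side $r$, the candidate $\sigma^\alpha$ is copied from an $\alpha$-dense patch of $\mathcal L(B)$. If there is none, we set it to $\alpha$ there. Put

$$
X_B(\tau)=H_B(\tau)-H_B(\sigma^0),\qquad \psi^\alpha(D)=\sum_{B\subset D}X_B(\sigma^\alpha),
$$

where $D$ is any union of blocks of side $r$. The *test* at scale $r$ checks the following for all $B$ and $\alpha$.

* **(T1)** $\mathcal L(B)$ contains an $\alpha$-dense patch, and every such patch equals $\sigma^\alpha$ on $B^{+1}$.
* **(T2)** Every $\tau\in\mathcal L(B)$ has $X_B(\tau)\ge-ar^2$. If $\tau$ is not dense at $B$, then $\sum_{B'\subset3B}X_{B'}(\tau)\ge(\gamma-27a)r^2$.
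* **(T3)** $|\psi^\alpha(D)|\le ar^2\,2^{7k/4}$ for every cube $D$ of the nested tilings with side $2^kr\le L/2$, $k\ge0$.

The algorithm builds the lists for $r=1,2,4,\dots$ and stops at the first scale where the test passes. It then returns the candidate of lowest energy. If the test still fails at $r=L/16$, it tries every choice of one patch for each of the $16^3$ blocks, restricts each patch to its block, and returns the best resulting configuration. By Lemma 1 this last step finds a ground state. The algorithm does not need to know $\Delta$.

We will twice use the isoperimetric inequality in a cube [21]: a set $A$ that fills at most half of a cube is joined to the rest of the cube by at least $c|A|^{2/3}$ bonds.

**Lemma 2.** *If the test passes, every ground state is one of the candidates.*

*Proof.* Let $A$ be a set of blocks of side $r$, let $\partial A$ be the set of faces separating it from the other blocks, and let $p_D$ be the fraction of $D$ that it occupies. With $\hat D$ the parent of $D$ in the nested tilings, telescoping gives

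$$
\psi^\alpha(A)-p_{\mathbb T}\,\psi^\alpha(\mathbb T)=\sum_{D\ne\mathbb T}(p_D-p_{\hat D})\,\psi^\alpha(D).
$$

For $D$ of side $2^kr$ we have $|p_D-p_{\hat D}|\le8\min(p_{\hat D},1-p_{\hat D})$. By the isoperimetric inequality, this is at most $C4^{-k}$ times the number of faces of $\partial A$ inside $\hat D$. Using (T3) and summing $2^{-k/4}$, we obtain, with an absolute constant $C_0$,

$$
|\psi^\alpha(A)-p_{\mathbb T}\,\psi^\alpha(\mathbb T)|\le C_0\,ar^2|\partial A| . \tag{2}
$$

Now let $\sigma$ be a ground state. All its patches are listed, by Lemma 1. Let $A_\alpha$ be the set of blocks at which $\sigma$ is $\alpha$-dense, and let $W$ be the set of remaining blocks. If $W$ is empty, all blocks have the same color, and (T1) shows that $\sigma$ is a candidate.

Suppose that $W$ is not empty. By (T1),

$$
H(\sigma)-H(\sigma^0)=\sum_\alpha\psi^\alpha(A_\alpha)+\sum_{B\in W}X_B(\sigma).
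$$

Every face of $\partial A_\alpha$ belongs to a block of $W$, so $\sum_\alpha|\partial A_\alpha|\le6|W|$. Since $\psi^0=0$, Eq. (2) bounds the first sum from below by $\min_\alpha\psi^\alpha(\mathbb T)-6C_0ar^2|W|$.

For the second sum, note that $X_{B'}(\sigma)\le ar^2$ at dense blocks, by (T1) and (T3). For $B\in W$, (T2) therefore shows that the nonnegative numbers $X_{B'}(\sigma)+ar^2$, with $B'\subset3B$ and $B'\in W$, add up to at least $(\gamma-54a)r^2$. Each $B'$ occurs for at most 27 blocks $B$. Hence the second sum is at least $(\gamma/27-3a)r^2|W|$.

For small $a$ we conclude that $H(\sigma)>\min_\alpha H(\sigma^\alpha)$, a contradiction. ∎

## III. Analytical results

Let $o(\sigma)$ be the fraction of sites at which $\sigma$ agrees with the ground state. Our main result is the following.

**Theorem.** *For every $q\ge2$, the algorithm of Sec. II returns a ground state for every choice of the fields. For $0<\Delta\le\Delta_0$ and all $L$:*

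1. *Its expected running time is at most $CN^{1+C\Delta^2}$.*
2. *For every block of side $r$ and all $t\ge0$, $\ \mathbb P\big(\log|\mathcal L(B)|>C(r+\Delta^2t)\big)\le e^{-t}$.*
3. *The test at scale $r$ fails with probability at most $C(L/r)^3e^{-cr/\Delta^2}$.*
4. *The candidates at scale $r$ take expected time at most $Ne^{Cr}$ to compute, and $\mathbb E\min_\alpha[1-o(\sigma^\alpha)]\le Ce^{-cr/\Delta^2}$.*

Exactness follows from Lemmas 1 and 2. By Lemma 1, part 2 also bounds the number of patterns that ground states of $13B$ can show in $5B$, over all boundary conditions. Part 4 is a proven power law: with $n=e^{Cr}$ operations per spin, the residual overlap of the best candidate is at most $Cn^{-c/\Delta^2}$, uniformly in $N$.

### A. Limits of graph cuts and message passing

We first show that the methods of Ref. [4] admit no such guarantees. An $\alpha$-expansion move minimizes $H$ over all configurations in which each spin keeps its color or takes the color $\alpha$. The TRW-S bound never exceeds the value of the standard linear program over site and bond marginals [5]. Let $E_0$ be the ground-state energy.

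**Proposition.** *Let $q\ge3$ and $\Delta>0$. There is $c'=c'(q,\Delta)>0$ such that the following holds for large $N$ with probability at least $1-e^{-c'N}$. Each of $e^{c'N}$ runs of $\alpha$-expansion from independent uniform initial states ends at least $c'N$ above $E_0$, and the linear program has value strictly below $E_0$.*

*Proof.* Call $z$ *pinned* if $h_z^0>h_z^\alpha+6$ for all $\alpha\ne0$. A pinned spin equals 0 in the ground state, and no expansion move takes it away from 0. Divide the lattice into $N/64$ cells of side four. For a site $x$, let $u_x(\alpha)$ be its field energy plus the energy of its bonds to pinned sites of color 0.

Consider a cell with two adjacent interior sites $x,y$ whose ten other neighbors are pinned. Suppose that $u_x(1)-u_x(0)$ and $u_y(2)-u_y(0)$ lie in $(-0.8,-0.7)$, and that all other colors cost at least 2 more than color 0. The only state of the pair with energy at most that of $(0,0)$, other than $(0,0)$ itself, is $(1,2)$. It is lower by at least $0.4$, and no single expansion reaches it. If the twelve spins start at 0, they therefore remain there.

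These conditions on the fields and the initial state hold with positive probability, independently for different cells. A Chernoff bound and a union bound over the runs give the first claim.

Next consider a cell with an interior plaquette whose outer neighbors are pinned. Assign the color sets $\{0,1\},\{1,2\},\{2,0\},\{0,1\}$ to its four corners. Suppose that $|u_x(\alpha)|<0.01$ on these sets and $u_x(\alpha)>3$ otherwise. Every coloring of the plaquette costs at least $1.96$. Giving weight $1/2$ to both colors at each corner is feasible for the linear program and costs at most $1.54$. Inserting this into the ground state gives a value below $E_0$. The probability that no cell has this form is exponentially small in $N$. ∎

Thus a power law for the error of repeated runs cannot hold uniformly in $N$, and TRW-S certifies an exponentially small fraction of samples. We now turn to the proof of the theorem, assuming $\Delta\le\Delta_0$ throughout.

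### B. Stability of the ordered phases

For a cube $R$ of side $s$, let $H_R^{\rm f}$ be the energy with free boundaries and $H_R^\alpha$ the energy with all outside spins equal to $\alpha$. We write $\omega$ for any of these $q+1$ boundary conditions, and put $E_R^\omega=\min H_R^\omega$ and $V_R^{\rm f}=\min_\alpha V_R^\alpha$. We call $R$ *stable* if

$$
H_R^\omega(\sigma)\ge E_R^{\omega'}+\kappa\,V_R^\omega(\sigma)^{2/3}-\delta s^2\qquad\text{for all }\sigma,\omega,\omega'. \tag{3}
$$

We use the following bound of Ref. [18], in the form given in Sec. 3 of Ref. [17]. Let $\mathfrak A_x$ be the family of finite sets $A\ni x$ in $\mathbb Z^3$ such that $A$ and its complement are connected, and let $\partial A$ be the set of bonds leaving $A$. Let $Z_A$ be functions of the fields with $Z_\emptyset=0$. Suppose that, conditionally on the fields outside $A\cup A'$,

$$
\mathbb P(|Z_A-Z_{A'}|\ge u)\le2e^{-u^2/(8\epsilon^2|A\triangle A'|)} .
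$$

Then, for small $\epsilon$,

$$
\mathbb P\Big(\sup_{A\in\mathfrak A_x}|Z_A|/|\partial A|\ge1\Big)\le e^{-c/\epsilon^2}. \tag{4}
$$

**Lemma 3.** *There is $\kappa(q)>0$ such that, for any $\delta>0$ and all small enough $\Delta$, a cube of side $s$ is stable with probability at least $1-e^{-c(\delta)s/\Delta^2}$.*

*Proof.* For $\lambda\in\{0,\kappa\}$ define

$$
F^\omega_\lambda(h)=\min_\sigma\big[H_R^\omega(\sigma)-\lambda V_R^\omega(\sigma)^{2/3}\big],
$$

and let $\sigma$ be the minimizer.

Suppose that $\omega=\alpha$ and $\sigma_x\ne\alpha$. Take the monochromatic cluster of $x$ and fill in its holes. This gives a set $A\in\mathfrak A_x$, $A\subset R$, all of whose boundary bonds are broken.

Suppose instead that $\omega={\rm f}$ and $\sigma_x\ne\sigma_y$. Remove the monochromatic cluster of $x$ from $R$, and let $U$ be the component of $y$ in what remains. Both $U$ and $R\setminus U$ are connected, and all $k$ bonds between them are broken. If the larger of the two sets does not touch the faces of $R$, call it $A$; then $|\partial A|=k$. Otherwise let $A$ be the smaller set. Each lattice line that meets $A$ either contains one of the $k$ bonds or crosses $R$ entirely within $A$. The isoperimetric inequality then gives $|\partial A|\le3k+6|A|/s\le Ck$. In either case $A\in\mathfrak A_x\cup\mathfrak A_y$.

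For both kinds of boundary condition, some cyclic shift $g\neq0$ of the colors on $A$ repairs at least $c_1|\partial A|$ bonds and breaks none, where $c_1=c_1(q)>0$. Shift the fields on $A$ in the same way and call the result $h^{A,g}$. The field energy is unchanged, and $(V_R^\omega)^{2/3}$ changes by at most $|A|^{2/3}\le|\partial A|$. With $\kappa=c_1/2$ we obtain

$$
Z_A:=F^\omega_\lambda(h)-F^\omega_\lambda(h^{A,g})\ge\kappa|\partial A| .
$$

For fixed sets $A,A'$, condition on the fields outside $A\triangle A'$. Then $Z_A-Z_{A'}$ is centered by symmetry and is $2|A\triangle A'|^{1/2}$-Lipschitz in the remaining fields. By Gaussian concentration, Eq. (4) applies to $Z_A/\kappa$. Hence the events $\sigma_x\ne\alpha$ and $\sigma_x\ne\sigma_y$ have probability at most $p=p(\Delta)$, where $p\to0$ as $\Delta\to0$.

It follows that $\mathbb EV_R^\omega(\sigma)\le ps^3$, and so

$$
\mathbb EF_\kappa^\omega\ge\mathbb EE_R^\omega-\kappa p^{2/3}s^2 .
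$$

Using the free ground state as a trial state, with $\alpha$ its color at a fixed site, gives $\mathbb E\min_\alpha E_R^\alpha\le\mathbb EE_R^{\rm f}+6ps^2$. All the $F^\omega_\lambda$ are $s^{3/2}$-Lipschitz in $h$, and the $E_R^\alpha$ have equal means. Therefore

$$
0\le\mathbb EE_R^\alpha-\mathbb EE_R^{\rm f}\le6ps^2+C\Delta s^{3/2}.
$$

For small $\Delta$ we thus have $\mathbb EF_\kappa^\omega\ge\mathbb EE_R^{\omega'}-\delta s^2/2$. Each of these $2(q+1)$ variables deviates from its mean by more than $\delta s^2/4$ with probability at most $2e^{-\delta^2s/(32\Delta^2)}$. This proves the lemma. ∎

### C. Pure patches

Let $\tau_B^\alpha$ be the minimizer of $H^\alpha_{13B}$, and define

$$
e^\alpha(B)=H_B(\tau^\alpha_B),\qquad Y_B(\sigma)=H_B(\sigma)-E_B^{\rm f}\ge0 .
$$

Listed patches need not be optimal, so we work with a weaker property. We call $\sigma$ *admissible at* $B$ if no transplant of range at most $r$ from any $\tau_B^\alpha$ lowers its energy. We call it *sound at* $B$ if it is admissible at $B$ and at all smaller blocks in $3B$.

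Soundness depends only on the spins in $5B$, follows from optimality in $5B$, and passes to sub-blocks of $B$. Every listed patch is sound. Indeed, admissibility at $B$ holds because $\tau_B^\alpha|_{9B}\in\mathcal C(B)$ by Lemma 1, and admissibility at smaller blocks holds by induction.

The energy changes of transplants on different components add up. An admissible $\sigma$ is therefore not improved by inserting $\tau_B^\alpha$ on the whole of $B^{+j}$, for any $j\le r$. Take $j=0$, use that $\tau_B^\alpha$ is optimal in $B$, and count the $6r^2$ boundary bonds. This gives

$$
0\le Y_B(\sigma)\le15r^2\qquad\text{for admissible }\sigma, \tag{5}
$$

which includes $\sigma=\tau_B^\alpha$.

Call $B$ *regular* if the following cubes are stable: $13B$, all blocks of side $r$ in $13B$, and all $B^{+j}$ with $0\le j\le r$. This event depends only on the fields in $13B$. By Lemma 3 it fails with probability at most $e^{-cr/\Delta^2}$.

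**Lemma 4.** *Let $B$ be regular.*

* (a) *$\tau_B^\alpha$ is $\alpha$-dense at $B$, at its neighbors and at its children.*
* (b) *$Y_B(\tau_B^\alpha)\le ar^2$.*
* (c) *If $\sigma$ is not dense at $B$, then $\sum_{B'\subset3B}Y_{B'}(\sigma)\ge\gamma r^2$.*
* (d) *If $\sigma$ is admissible and $\alpha$-dense at $B$, then it is $\alpha$-dense at the children of $B$ and at all blocks of side $r/4$ in $B^{+r/2}$.*

*Proof.* (a) Equation (3) gives $V^\alpha_{13B}(\tau_B^\alpha)\le(169\delta/\kappa)^{3/2}r^3\le\eta(r/2)^3$.

(b) Summing over the blocks $B'\subset13B$ of side $r$, we have

$$
\sum H_{B'}(\tau_B^\alpha)\le E^\alpha_{13B}\le\sum E^\alpha_{B'}\le\sum\big(E^{\rm f}_{B'}+\delta r^2\big).
$$

The middle inequality comes from gluing the minimizers of the blocks. The claim follows since every $Y_{B'}$ is nonnegative.

(c) By Eq. (3),

$$
\sum_{B'\subset3B}H_{B'}(\sigma)\ge H^{\rm f}_{3B}(\sigma)\ge E^{\rm f}_{3B}+(2\gamma-9\delta)r^2 ,
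$$

and $E^{\rm f}_{3B}\ge\sum E^{\rm f}_{B'}$.

(d) For $r\le8$ we have $\sigma\equiv\alpha$ on $3B$. For $r\ge16$ put $\tau=\tau^\alpha_B$. Let $\mu$ and $\mu'$ count the spins of $\sigma$ and $\tau$ that differ from $\alpha$ in the layer $B^{+j+1}\setminus B^{+j}$. Both configurations are $\alpha$-dense, so $\mu+\mu'\le8\eta r^2$ for some $j$ with $3r/4\le j<r$.

Put $R=B^{+j}$. Replacing the boundary values of $\sigma$ or $\tau$ by $\alpha$ changes any energy in $R$ by at most $\mu$ or $\mu'$, respectively. Admissibility of $\sigma$ and optimality of $\tau$ therefore give

$$
H_R^\alpha(\sigma)\le H_R^\alpha(\tau)+2\mu\le E_R^\alpha+2\mu+2\mu' .
$$

By Eq. (3), $V_R^\alpha(\sigma)\le(17\eta/\kappa)^{3/2}r^3\le\eta(r/4)^3$. Finally, $R\supset3D$ for each block $D$ in the statement. ∎

For $r\le8$ we call $B$ *good* if it is regular. For $r\ge16$ we also require that no path in $B^{+r/2}$, from $B^{+1}$ to the outermost layer of $B^{+r/2}$, be covered by irregular blocks of side at most $r/4$. Other blocks are *bad*. Goodness depends only on the fields in $13B$.

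**Lemma 5.** *A block is bad with probability at most $e^{-cr/\Delta^2}$. If $B$ is good and $\sigma$ is sound and $\alpha$-dense at $B$, then $\sigma=\tau_B^\alpha$ on $B^{+1}$.*

*Proof.* Both statements are clear for $r\le8$. Let $r\ge16$ and suppose that a covered path exists. Among the covering blocks, select greedily, in order of decreasing size, blocks $D$ whose cubes $13D$ are disjoint. The cubes $27D$ then cover the path.

Hence there are distinct selected blocks $D_1,\dots,D_k$, of sides $\rho_i$, such that $27D_1$ meets $B^{+1}$, consecutive cubes $27D_i$ touch, and $27\sum\rho_i\ge r/4$. Given the sides, there are at most $Cr^3$ choices for $D_1$ and at most $C\rho_i^3\rho_{i+1}^3$ choices for each later step. The irregularities of the $D_i$ are independent. The total probability is thus at most

$$
Cr^3e^{-cr/\Delta^2}\sum_{k\ge1}\Big(\sum_\rho C\rho^6e^{-c\rho/\Delta^2}\Big)^k .
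$$

For small $\Delta$ this proves the first statement.

For the second, suppose that $x\in B^{+r/2}$ lies in no irregular block of side at most $r/4$. Applying Lemma 4(d) repeatedly, down to the block $\{x\}$, gives $\sigma_x=\alpha=(\tau_B^\alpha)_x$. The disagreement set in $B^{+r/2}$ is therefore covered by irregular blocks.

A component of this set that meets $B^{+1}$ cannot reach the outermost layer, so the two configurations agree on all its outer neighbors. Since $\tau^\alpha_B$ is the unique minimizer, transplanting that component would lower the energy of $\sigma$. Thus there is no such component. ∎

Lemmas 4(a) and 5 show that the reference states are consistent. If $B$ is regular and $D$ is a good child or neighbor of $B$, then

$$
\tau_B^\alpha=\tau_D^\alpha\quad\text{on }D^{+1}. \tag{6}
$$

Below we split the blocks of a given side into $16^3$ *classes* by their positions modulo 16. Within a class the cubes $15D$ are disjoint.

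**Lemma 6.** *The variable $\varphi^\alpha(B)=e^\alpha(B)-e^0(B)$ is centered and satisfies $\mathbb P(|\varphi^\alpha(B)|\ge u)\le2e^{-cu^2/(\Delta^2r^3)}$ for all $u\geq 0$.*

*Proof.* For a block $D$ of side $\rho\ge2$ put

$$
d^\alpha(D)=e^\alpha(D)-\sum_{\text{children }D'}e^\alpha(D').
$$

Equation (5) and the bound $0\le E^{\rm f}_D-\sum E^{\rm f}_{D'}\le3\rho^2$ show that $|d^\alpha(D)|\le C\rho^2$. By Eq. (6), $d^\alpha(D)=0$ if $D$ and its children are good.

Set $Z(D)=d^\alpha(D)-d^0(D)$, and $Z(D)=\varphi^\alpha(D)$ for unit blocks. Then $\varphi^\alpha(B)$ is the sum of $Z(D)$ over all blocks $D\subset B$. Each $Z(D)$ depends only on the fields in $13D$ and is centered by color symmetry. For $\rho\ge2$ and $|\theta|\le c_2/(\Delta^2\rho)$, with $c_2$ small,

$$
\mathbb Ee^{\theta Z(D)}\le1+C\theta^2\rho^4e^{C|\theta|\rho^2-c\rho/\Delta^2}\le e^{C\theta^2\Delta^2}.
$$

The last bound also holds for $\rho=1$. In that case $Z=h_x^0-h_x^\alpha$ if the block is good, and $|Z|\le15$ always.

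Apply Hölder's inequality, giving each class of side $\rho$ the weight $w_\rho=(\rho/r+1/\rho)/(4\cdot16^3)$. These weights sum to at most one. For $|\theta|\le c/(\Delta^2r)$ we get

$$
\log\mathbb Ee^{\theta\varphi^\alpha(B)}\le\sum_\rho(r/\rho)^3\,C\theta^2\Delta^2/w_\rho\le C\theta^2\Delta^2r^3 .
$$

A Chernoff bound proves the claim for $u\le15r^2$. Larger values are excluded by Eq. (5). ∎

### D. Size of the lists

Let $\sigma$ be sound at a block $Q$ of side $s$. Call a block $B\subset Q$ *resolved* if it is good and $\sigma$ is dense at $B$. By Lemma 5, the spins of a resolved block are determined by one color and the fields.

Starting from $Q$, subdivide every unresolved block until resolved blocks or single sites are reached. The blocks that occur are the *nodes* of a tree. Let $T_\rho$ be the set of unresolved nodes of side $\rho$, let $n_\rho=|T_\rho|$, and put

$$
K(\sigma)=\max\Big(1,\ \max_\rho\rho^2n_\rho/s^2\Big).
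$$

A bound on $K$ says that the unresolved region is two-dimensional on every scale.

**Lemma 7.** *With probability at least $1-e^{-t}$, every $\sigma$ that is sound at $Q$ has $K(\sigma)\le C(1+\Delta^2t/s)$.*

*Proof.* For a block $B$ of side $\rho$ define

$$
\xi(B)=\max_\alpha|\varphi^\alpha(B)|+\rho^2\,\mathbf 1[B\text{, a neighbor or a child is bad}] .
$$

Let $\Xi$ be the sum of $\xi$ over all nodes. We first prove the deterministic estimate

$$
\rho^2n_\rho\le C(s^2+\Xi). \tag{7}
$$

The block $Q$ is partitioned by $T_\rho$ and the resolved nodes of side at least $\rho$. On a resolved node, $H_B(\sigma)=e^\alpha(B)$ for some $\alpha$. Expand $e^0(Q)$ over the same partition, which produces a term $d^0(B)$ for each larger unresolved node. Since $|d^0(B)|\le C\xi(B)$,

$$
\sum_{B\in T_\rho}\big[H_B(\sigma)-e^0(B)\big]\le H_Q(\sigma)-e^0(Q)+C\Xi\le15s^2+C\Xi .
$$

Lemma 4(b) and Eq. (5) give $e^0(B)-E_B^{\rm f}\le a\rho^2+15\xi(B)$. Hence

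$$
\sum_{B\in T_\rho}Y_B(\sigma)\le a\rho^2n_\rho+C(s^2+\Xi). \tag{8}
$$

For a matching lower bound, call $B\in T_\rho$ *exceptional* if it touches the surface of $Q$, or is bad, or has an unresolved neighbor $B'\subset Q$ that is not a node.

In the last case $B'$ has a resolved ancestor. Take the smallest one, and let $D$ be its child containing $B'$. By Lemma 4(d), $\sigma$ is dense at $D$. As $D$ is unresolved, it is bad. The node containing $B$ that has the same side as $D$ is a neighbor of $D$, and $B$ touches its surface.

Every exceptional block therefore touches the surface either of $Q$ or of a node whose $\xi$ is at least the square of its side. So there are at most $6(s^2+\Xi)/\rho^2$ exceptional blocks.

If $B\in T_\rho$ is not exceptional, then $\sigma$ is not dense at $B$ and Lemma 4(c) applies. Each block of $3B$ either belongs to $T_\rho$ or is resolved, and the resolved ones have $Y\le a\rho^2$. Summing over $B$ gives

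$$
27\sum_{B\in T_\rho}Y_B(\sigma)\ge(\gamma-27a)\big[\rho^2n_\rho-6(s^2+\Xi)\big].
$$

Together with Eq. (8), this proves Eq. (7) for $a\le\gamma/108$.

We now bound $\Xi$ simultaneously for all trees. The variable $\xi(B)$ depends only on the fields in $15B$. By Lemmas 5 and 6,

$$
\mathbb E\exp\big[c\,\xi(B)^2/(\Delta^2\rho^3)\big]\le2 .
$$

Fix a rooted subtree of the block hierarchy with $M$ vertices, whose smallest blocks have side $\rho$. Hölder's inequality over the classes shows that the sum of $\xi^2$ over these smallest blocks exceeds $C\Delta^2\rho^3(5M+t)$ with probability at most $2^Me^{-5M-t}$. There are at most $(8e)^M$ such subtrees, and $\sum_{M\ge1}(16e^{-4})^M<1$.

Thus, with probability at least $1-e^{-t}$, every $\sigma$ and $\rho$ satisfy

$$
\sum_{\text{nodes of side }\rho}\xi^2\le C\Delta^2\rho^3(M_\rho+t),
$$

where $M_\rho$ counts the nodes of side at least $\rho$. The definition of $K=K(\sigma)$ gives $M_\rho\le3K(s/\rho)^2$. By the Cauchy–Schwarz inequality, summing over dyadic $\rho\le s$,

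$$
\Xi\le C\Delta\sum_\rho\Big(Ks^2\rho^{-1/2}+s\sqrt{K\rho t}\Big)\le C\Delta\big(Ks^2+s^{3/2}\sqrt{Kt}\big).
$$

Equation (7) now yields $K\le C+C\Delta K+C\Delta\sqrt{Kt/s}$. For small $\Delta$ the lemma follows. ∎

*Proof of part 2 of the theorem.* Lists at $r=1$ have bounded size, so let $r\ge2$. Every survivor in $\mathcal C(B)$ is sound at the $14^3$ blocks $Q\subset7B$ of side $r/2$. Let $K$ bound $K(\sigma)$ for all these blocks and all survivors.

Consider the $r$ layers $S_j=B^{+j+1}\setminus B^{+j}$ with $2r\le j<3r$. A block of side $\rho$ meets at most $\rho$ of them. For each survivor, some layer therefore meets at most

$$
\frac{14^3}{r}\sum_\rho\rho\cdot K\Big(\frac{r}{2\rho}\Big)^2\le CKr
$$

unresolved nodes, and hence at most $CKr$ nodes in all.

Record $j$ and visit the nodes that meet $S_j$ in a fixed depth-first order. Write down the color of each resolved node, the spin of each unresolved single site, and a subdivision symbol for every other node. Given the fields, this record determines the spins on $S_j$. There are at most $r(2q+2)^{CKr}$ records.

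Two survivors that agree on $S_j$ also agree on $B^{+j}\supset5B$. Otherwise they would differ on a component with identical boundary values, and transplanting it in one of the two directions would lower the energy. Thus $\log|\mathcal L(B)|\le CKr$. Lemma 7 and a union bound over $Q$ complete the proof. ∎

### E. Exact samples and running time

*Proof of part 3.* Suppose that all blocks of side $r$ are good. By Lemmas 1 and 4(a), $\tau_B^\alpha$ supplies an $\alpha$-dense patch. By Lemma 5 every such patch agrees with it on $B^{+1}$, and by Eq. (6) so does $\sigma^\alpha$. This proves (T1) and gives $H_B(\sigma^\alpha)=e^\alpha(B)$. Lemma 4(b) and (c) then give (T2).

On this event $\psi^\alpha(D)=\sum_{B\subset D}\varphi^\alpha(B)$. If $D$ has side $2^kr$, this sum has $8^k$ centered terms that are independent within each class. By Lemma 6 it violates (T3) with probability at most $2\exp(-ca^2r\,2^{k/2}/\Delta^2)$. A union bound over the blocks, the cubes $D$ and the colors proves the claim. ∎

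*Proof of part 1.* Part 2 implies that $\mathbb E|\mathcal L(B)|^k\le2e^{Ckr}$ whenever $k\le c/\Delta^2$. Choose $\Delta_0$ so that this includes $k=4\cdot16^3$.

Let $W_r$ be the cost of the stage at scale $r$, including the final enumeration when $r=L/16$. By Hölder's inequality, $(\mathbb EW_r^2)^{1/2}\le Ne^{Cr}$. A stage with $r\ge2$ is executed only if the previous test failed. By part 3 and the Cauchy–Schwarz inequality, the expected total cost is at most

$$
CN+\sum_{r\ge2}Ne^{Cr}\min\big(1,\,CN^{1/2}e^{-cr/\Delta^2}\big).
$$

Split the sum at $r_0=C_1\Delta^2\log N$, with $C_1$ large. For $r\ge r_0$ the terms are at most $CN\exp[(C-c/(2\Delta^2))r]$, and they sum to at most $CN$ for small $\Delta$. The terms with $r<r_0$ sum to at most $CNe^{Cr_0}\le CN^{1+C\Delta^2}$. ∎

*Proof of part 4.* The cost follows from the bound on $W_r$. With probability at least $1-Ce^{-cL/\Delta^2}$, all blocks of side $L/16$ are good and the test passes at that scale. By Lemma 2 there is then a color $\alpha$ such that the ground state equals $\tau_B^\alpha$ on each of these blocks.

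Suppose that all blocks containing a site $x$ and having side at least $r$ are good. Then Eq. (6) and Lemma 5 show that the candidate $\sigma^\alpha$ at scale $r$ agrees with the ground state at $x$. This condition fails with probability at most $\sum_{\rho\ge r}e^{-c\rho/\Delta^2}$. Averaging over $x$ proves the claim. ∎

## IV. Summary and discussions

We have shown that the ground-state problem of the three-dimensional RFPM has nearly linear average complexity at weak disorder, for any fixed number of states. The output is exact for every sample, so the magnetization, bond energy and overlap require no extrapolation. Stopping early gives an error that decays as a power of the work per spin, uniformly in the system size. By contrast, repeated $\alpha$-expansion keeps a finite error per spin for exponentially many runs, and TRW-S certifies only an exponentially small fraction of samples. These two statements are asymptotic and do not contradict the fits of Ref. [4] at $N=16^3$.

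The result is one of computational complexity, and we have not implemented the algorithm. Its constants are very large and $\Delta_0$ is small. In particular, the time bound does not cover the values $\Delta\approx1.7$–$1.8$ near the transition that were studied in Ref. [4], although the algorithm remains exact there. The proof is also specific to three dimensions, where the entropy of a domain-wall cross-section and the cost of a disagreement path are both linear in $r$. Whether polynomial average time persists throughout the ordered phase remains open.
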